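# Fault Tolerant and Fully Dynamic DFS in Directed Graphs without a Giant Strong Component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a depth first search (DFS) tree of a directed acyclic graph (DAG) can be assembled from $\tilde O(n)$ reachability queries. This gives a fully dynamic DFS algorithm for DAGs with $O(n^{1.529})$ worst-case update time, and a fault tolerant DFS data structure for DAGs. For an arbitrary directed graph whose largest strongly connected component has $s$ vertices, we obtain $O(n^{1.765}+n^{1+o(1)}s)$ worst-case update time against an adaptive adversary. To our knowledge, these are the first truly subquadratic update times for DFS in these classes of dense directed graphs.

## 1 Introduction

Many basic algorithms for directed graphs, such as those for topological sorting and strongly connected components, start from a DFS tree [17]. For a graph with $n$ vertices and $m$ edges, such a tree is computed in $O(m+n)$ time. When the graph changes slightly, one would like to obtain a new tree without reading all the edges again.

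Two models capture this aim. A *fault tolerant* data structure is built once. It then receives a set $F$ of failed vertices and edges and reports a DFS tree of $G\setminus F$. A *fully dynamic* algorithm receives an online sequence of edge insertions and deletions and reports a DFS tree after each. The adversary producing the sequence is *oblivious* if it fixes the sequence in advance, and *adaptive* if it may inspect the reported trees.

### 1.1 Previous Results on Fault Tolerant and Dynamic DFS

For undirected graphs, Baswana, Chaudhury, Choudhary and Khan [4] were the first to beat recomputation in both models. After several refinements, Baswana, Gupta and Tulsyan [6] reached $O(n(k+\log n)\log n)$ time for $k$ faults and $O(\sqrt{mn\log n})$ time per update.

For directed graphs, the established improvements concern DAGs under one kind of update. Franciosa, Gambosi and Nanni [11] process insertions in $O(mn)$ total time. Baswana and Choudhary [5] process deletions in $O(mn\log n)$ expected total time. Both bounds are amortized. Yang et al. [20] give fully dynamic algorithms for directed graphs aimed at practical performance. We know of no fully dynamic algorithm with update time $O(n^{2-\varepsilon})$, even for DAGs.

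### 1.2 Familiarizing with the Problem

In an undirected graph, every edge joins a vertex to one of its ancestors in the DFS tree. The algorithms of [4, 6] rely on this to compress the adjacency lists. A directed graph may have $\Theta(n^2)$ cross edges, and one update can make a new selection of them relevant.

A DFS tree from $r$ also lists the vertices reachable from $r$. Under the Boolean matrix multiplication conjecture, no combinatorial algorithm with truly subcubic preprocessing maintains this list in truly subquadratic update time [1]. Algebraic tools are therefore to be expected.

Reachability alone does not settle the problem. Take the edges $ra$, $rb$, $ax$, $ay$, $bx$, $by$. The tree $\{ra,rb,ax,by\}$ spans the graph, but it is not a DFS tree: whichever of $a,b$ is visited first must receive both $x$ and $y$. The parents of different vertices must be chosen consistently with a single traversal.

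### 1.3 Overview of the Previous Results

Demetrescu and Italiano [10] for DAGs, and Sankowski [15] for all directed graphs, support edge updates in $O(n^{1.529})$ time and reachability queries in $O(n^{0.529})$ time. These structures report no paths.

The work closest to ours is by Karczmarz, Mukherjee and Sankowski [12]. They report a reachability tree of a DAG in $O(n^{1.765})$ time against an adaptive adversary. For general graphs they obtain $n^{11/6+o(1)}$ amortized time. In a DAG, their algorithm lets each vertex choose a reachable in-neighbour independently, so the result need not be a DFS tree.

### 1.4 Our Contribution

Our starting point is a reduction from DFS to reachability.

**Theorem 1.** With a DAG $G$ on $n$ vertices one can associate, at random, $O(\log^4 n)$ DAGs on $2n$ vertices, so that an edge update in $G$ changes at most two edges in each of them. Given the adjacency matrix of $G$, a topological order and any root, a DFS tree can be computed with high probability using $O(n\log^5 n)$ time and $O(n\log^5 n)$ reachability queries to $G$ and these DAGs.

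**Theorem 2.** A DAG can be maintained under edge insertions and deletions that keep it acyclic, so that each update, and each report of a DFS tree from any requested root, takes $O(n^{1.529})$ worst-case time. The answers are correct with high probability against an oblivious adversary.

**Theorem 3.** An arbitrary directed graph can be maintained under edge insertions and deletions, so that each update, and each report of a DFS tree from any requested root, takes
$$O\big(n^{1.765}+n^{1+o(1)}s\big)$$
worst-case time. Here $s$ is the size of the largest strongly connected component when the operation starts. The answers are correct with high probability against an adaptive adversary.

**Theorem 4.** A DAG can be preprocessed in $\tilde O(n^\omega)$ time into a structure of size $\tilde O(n^2)$ with the following property. For any root and any set of $1\le k\le n$ failed vertices or edges, it reports a DFS tree of the surviving graph in $\tilde O(nk^{\omega-1})$ time, with high probability.

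Three points deserve emphasis.

*DFS costs no more than reachability.* Theorem 2 matches the bound of [10, 15] for merely listing the reachable vertices. More generally, any reachability structure for DAGs with update time $U$ and query time $Q\ge1$ gives dynamic DFS in $\tilde O(U+nQ)$ time.

*Cycles are allowed.* Theorem 3 is truly subquadratic whenever $s\le n^{1-\delta}$ for a constant $\delta>0$. For $s\le n^{0.76}$ it matches the bound that [12] obtains for an arbitrary reachability tree of a DAG.

*What remains open.* We give no improvement when one strongly connected component has $n^{1-o(1)}$ vertices, or when the graph is sparse.

| Setting | Previous worst case | New |
|---|---|---|
| DAG, fully dynamic, oblivious | $O(m+n)$ | $O(n^{1.529})$ |
| Any digraph, fully dynamic, adaptive | $O(m+n)$ | $O(n^{1.765}+n^{1+o(1)}s)$ |
| DAG, $k$ faults | $O(m+n)$ | $\tilde O(nk^{\omega-1})$ |

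Several ingredients come from earlier work:

- Splitting a DFS along a balanced path is the idea behind parallel DFS [2].
- Estimating the sizes of reachable sets by sampling is in the spirit of [8].
- Isolating a witness by random sampling follows [16].
- Finding a smallest witness through blocks of indices follows [9, 12].
- Maintaining a topological order, and finding a path by scanning it, follow [12].

Our contribution is a decomposition in which every subproblem is a convex set. As a result, all reachability questions are asked in the *unmodified* graph, and the visited vertices never have to be deleted from the data structure.

### 1.5 Organisation of the Paper

Section 2 collects the algebraic tools, and Section 3 presents the decomposition. Section 4 turns it into a DFS procedure and proves Theorem 1. Section 5 treats faults, and Section 6 treats fully dynamic graphs.

## 2 Preliminaries

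### 2.1 Notations

- $G=(V,E)$ is a directed graph without self-loops, with $V=\{1,\dots,n\}$. We store its adjacency matrix.
- $x\leadsto y$ means that $y$ is reachable from $x$. In particular, $x\leadsto x$.
- A *component* is a strongly connected component.
- A *topological order* lists the vertices so that each component is contiguous and all edges between different components go forward.
- A *DFS tree from $r$* is the tree produced by some execution of DFS from $r$. To obtain a DFS forest of the whole graph, add a dummy root with an edge to every vertex.

"With high probability" means with probability $1-n^{-c}$ for any desired constant $c$. Sequences of operations have polynomial length, and $\tilde O$ hides polylogarithmic factors.

Let $\mathrm{MM}(a,b,c)$ be the time to multiply an $a\times b$ matrix by a $b\times c$ matrix. Let $\omega$ be any constant for which $n\times n$ matrices can be multiplied and inverted in $O(n^\omega)$ field operations. Every $\omega>9/4$ is now admissible [3, 14]. We use two further bounds.

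- **(M1)** There is a constant $\rho<0.529$ with $\mathrm{MM}(n,n^\rho,n)\le n^{1+2\rho+o(1)}$ [13].
- **(M2)** $\mathrm{MM}(b,k,b)=b^{2+o(1)}$ for $k\le b^{0.32}$ [19].

Our numerical exponents rely only on (M1) and (M2). Recent bounds for rectangular multiplication [3, 18] can be substituted for them.

### 2.2 Reachability through a Matrix Inverse

Fix a prime $p=n^{\Theta(1)}$ with a sufficiently large exponent. Give each ordered pair of vertices an independent uniform weight in $\mathbb F_p$. Let $A[u,v]$ be this weight if $(u,v)\in E$, and $0$ otherwise. Put $R=(I-A)^{-1}$. Part (a) of the next lemma is standard [15].

**Lemma 5.** Each of the following holds with probability at least $1-2n/p$.

(a) For given $x,y$: $R$ exists, and $R[x,y]\ne0$ if and only if $x\leadsto y$.

(b) For a given component $C$, vertex $y$, and set $M$ of edges leaving $C$: $R$ exists, and
$$\sum_{(u,c)\in M}A[u,c]\,R[c,y]\neq0$$
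if and only if $c\leadsto y$ for some $(u,c)\in M$.

*Proof.* Treat the weights as indeterminates. The polynomial $\det(I-A)$ has constant term $1$ and degree at most $n$, and $R=\sum_i A^i$ as a power series.

The expression in (a) sums the monomials of all walks from $x$ to $y$. The expression in (b) does the same for all walks to $y$ whose first edge is in $M$. If there is no such walk, the expression is identically zero.

Otherwise one of these walks is a simple path. In (b) this holds because $c$ cannot return to $C$. No other walk in the sum has the same monomial, so the expression is not identically zero. Multiplying it by $\det(I-A)$ gives a polynomial of degree at most $n$. Apply the Schwartz–Zippel lemma to this polynomial and to the determinant. ∎

### 2.3 Lazy Maintenance of an Inverse

**Lemma 6** (Sankowski [15])**.** Let $1\le k\le N$. Consider an $N\times N$ matrix undergoing single-entry changes that keep it invertible. Its inverse can be maintained in the form $B+UU'$, where $B$ is explicit and $U$ has at most $2k$ columns, in worst-case time $O(Nk+\mathrm{MM}(N,k,N)/k)$ per change.

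*Proof.* By the Sherman–Morrison formula, a change adds to the inverse a multiple of the product of one of its columns and one of its rows. Both are computed in $O(Nk)$ time and appended to $U$ and $U'$. After every $k$ changes, we start adding their contribution to a copy of $B$. This work is spread over the next $k$ changes, and then the copy replaces $B$. ∎

An entry of the inverse can thus be read in $O(k)$ time, and a $b\times b$ submatrix in $O(\mathrm{MM}(b,k,b))$ time. With $k=n^\rho$, Lemmas 5 and 6 give a reachability structure with update time $n^{1+\rho+o(1)}$ and query time $O(n^\rho)$.

## 3 Spine Decomposition

This section applies to every directed graph.

**Definition 7.** A set $S\subseteq V$ is *convex* if $x\leadsto y\leadsto z$ and $x,z\in S$ imply $y\in S$. A *piece* is a pair $(r,S)$ such that $S$ is convex, $r\in S$, and $r$ reaches every vertex of $S$.

A convex set is a union of components, and reachability between its vertices is the same in $G[S]$ as in $G$. The vertices reachable from a root $r$ form a piece with $r$. Our task for a piece $(r,S)$ is to find a DFS tree of $G[S]$ from $r$.

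**Definition 8.** A *spine* of $(r,S)$ consists of:

- distinct components $C_0,\dots,C_t\subseteq S$, with $r_0=r\in C_0$;
- for each $i<t$, an edge $(x_i,r_{i+1})$ from $C_i$ to $C_{i+1}$;
- for each $i$, a DFS of $G[C_i]$ from $r_i$ which, if $i<t$, discovers $x_i$ before it finishes any vertex.

Such a DFS of $G[C_i]$ exists, since a DFS may begin along any simple path from $r_i$ to $x_i$. These DFS trees and the edges $(x_i,r_{i+1})$ form the *spine tree*. In a DAG, a spine is just a path starting at $r$.

List the spine vertices as follows: first $C_t$ in finishing order, then $C_{t-1}$ in finishing order, and so on down to $C_0$. An *exit* is an edge $(u,c)$ with $u\in C_i$ and $c\notin C_i$ for some $i$. Fix any total order $\prec$ on $V$. Order the exits by the position of $u$ in the list, breaking ties by $\prec$ on $c$.

Let $S'$ be the set of vertices of $S$ outside the spine. For $y\in S'$, the *gate* $g(y)$ is the first exit $(u,c)$ with $c\leadsto y$. It exists because a path from $r$ to $y$ must leave $C_0$. The *class* of an exit $e$ is
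$$S_e=\{y\in S' : g(y)=e\}.$$

We use three observations. Here $e=(u,c)$ is an exit with $u\in C_i$.

- **(O1)** If $y,y'\in S'$ and $y\leadsto y'$, then $g(y')\le g(y)$. This is immediate from the definition.
- **(O2)** If $c$ reaches $C_j$, then $j>i$. Otherwise $C_j$ reaches $C_i$, which would put $c$ in $C_i$.
- **(O3)** If $g(y)=e$, then no $C_j$ with $j>i$ reaches $y$. Otherwise a path from $C_j$ to $y$ would use an earlier exit.

**Lemma 9.** If $e=(u,c)$ and $S_e\neq\emptyset$, then $(c,S_e)$ is a piece.

*Proof.* Let $z\in S_e$, and let $w$ satisfy $c\leadsto w\leadsto z$. Then $w\in S$, because $S$ is convex and contains $u$ and $z$. By (O2) and (O3), $w$ is not on the spine.

Now $g(w)\le e$ because $c\leadsto w$, and $g(w)\ge g(z)=e$ by (O1). Hence $w\in S_e$.

Taking $w=c$ shows that $c\in S_e$. Since $c$ reaches all of $S_e$, the same statement shows that $S_e$ is convex. ∎

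**Lemma 10.** For each nonempty class $S_e$ with $e=(u,c)$, take any DFS tree of $G[S_e]$ from $c$ and attach it to the spine tree by the edge $e$. The result is a DFS tree of $G[S]$ from $r$.

*Proof.* We describe an execution of DFS on $G[S]$ that produces this tree. Inside each $C_i$, it follows the DFS chosen for the spine, with two additions.

- On discovering $x_i$, it immediately takes the edge to $r_{i+1}$.
- Just before finishing a spine vertex, it examines the exits of that vertex in order.

All of $C_{i+1},\dots,C_t$ are then finished before any vertex of $C_i$. Hence the exits are examined in the order defined above.

We show by induction that, when an exit $e=(u,c)$ with $u\in C_i$ is examined, the discovered vertices of $S'$ are exactly those in the classes of earlier exits.

Suppose $S_e=\emptyset$. Then $c$ is outside $S$, or lies in some $C_j$ with $j>i$ by (O2), or has an earlier gate. In each case the traversal has nothing to do.

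Suppose $S_e\ne\emptyset$. Then all of $S_e$ is undiscovered, and it contains $c$ by Lemma 9. By (O1) and (O2), an edge of $G[S]$ leaving $S_e$ enters an earlier class or some $C_j$ with $j>i$. All these vertices are already discovered. So the traversal can take $e$, follow the given DFS of $G[S_e]$, and return to $u$ having discovered exactly $S_e$. ∎

The next lemma shows how to keep the classes small. Draw $\Theta(\log n)$ independent uniform samples from $S$. Call a component in $S$ *heavy* if it reaches at least half of the samples. The component of $r$ is always heavy.

**Lemma 11.** Let the spine end at the last heavy component of $S$ in topological order. With high probability, every class has at most $2|S|/3$ vertices.

*Proof.* By Hoeffding's inequality and a union bound, with high probability every heavy component reaches at least $|S|/3$ vertices of $S$, and every other component reaches at most $2|S|/3$.

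Consider a nonempty class with exit $(u,c)$. If $u\in C_t$, the component of $c$ lies in $S$ and comes after $C_t$. It is not heavy, and it reaches the whole class, which gives the bound.

If $u\notin C_t$, then by (O3) the class avoids everything reachable from $C_t$. This excludes at least $|S|/3$ vertices. ∎

## 4 Computing a DFS Tree from Any Root

### 4.1 The Procedure

Each piece stores its vertices in topological order. Distributing them among the classes preserves this order. The first piece is found with $n$ reachability queries from the root.

**Algorithm 1: Build$(r,S)$**

1. Sample from $S$, and let $C^*$ be the last heavy component.
2. Start with the component $C_0$ of $r$, and scan the later components of $S$ in topological order. Append the scanned component if it reaches $C^*$ and receives an edge from the most recently appended component. Stop when $C^*$ is on the spine.
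3. Compute the DFS inside each spine component, and output the spine tree.
4. For each $y\in S'$, find by binary search the largest $i$ with $r_i\leadsto y$.
5. For each $y\in S'$, find the first exit of this component $C_i$ whose head reaches $y$. This is $g(y)$.
6. For each nonempty class $S_e$ with $e=(u,c)$, output $e$ and call Build$(c,S_e)$.

Step 2 always succeeds. If the current last component is not $C^*$, it has an edge to another component that reaches $C^*$. That component lies in $S$ by convexity and comes later in the order, so the scan finds a continuation.

The binary search in step 4 is valid because $r_i\leadsto r_{i+1}$. Correctness of the output follows from Lemmas 9 and 10 by induction on $|S|$.

**Lemma 12.** With high probability, Algorithm 1 has recursion depth $O(\log n)$. Apart from step 5, it uses $O(n\log^2 n)$ reachability queries and $O(n\log^2 n+ns\log n)$ further time, where $s$ is the size of the largest component.

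*Proof.* The depth bound follows from Lemma 11, and pieces of equal depth are disjoint. For one piece, steps 1, 2 and 4 use $O(|S|\log n)$ queries. Step 2 reads $O(s|S|)$ entries of the adjacency matrix. Step 3 takes time $O(\sum_i|C_i|^2)=O(s|S|)$. ∎

We abort if the depth bound is exceeded, so all our time bounds hold in the worst case.

### 4.2 Finding Gates in a DAG

In a DAG every component is a single vertex. Step 5 then asks, for given $u$ and $y$, for the $\prec$-smallest element of the nonempty set
$$W(u,y)=\{c : (u,c)\in E,\ c\leadsto y\}.$$
We are free to choose $\prec$, and a random choice makes this easy.

Let $L=\lceil\log_2 n\rceil$, and let $K=\Theta(\log n)$ with a large constant. Give each vertex an independent *level* in $\{0,\dots,L\}$ that is at least $j$ with probability $2^{-j}$. Let $\prec$ sort the vertices by decreasing level, breaking ties by index. The set $V_j$ of vertices of level at least $j$ is an initial segment of $\prec$.

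For each $j$, draw $K^2$ independent subsets $Y\subseteq V_j$, each containing every vertex of $V_j$ independently with probability $1/K$. For each such $Y$ and each bit position $b$, let $Y_b$ consist of the vertices of $Y$ whose index has bit $b$ equal to $1$.

The graph $H_{Y,b}$ consists of $G$, a new vertex $u'$ for each $u\in V$, and an edge $(u',c)$ for each $(u,c)\in E$ with $c\in Y_b$. It is acyclic, and
$$u'\leadsto y\text{ in }H_{Y,b}\iff W(u,y)\cap Y_b\ne\emptyset .$$
There are $O(\log^4 n)$ such graphs. An edge update in $G$ changes at most two edges in each.

**Lemma 13.** Fix a DAG $G$ independently of these random choices. With high probability, for all $u,y$ with $W(u,y)\neq\emptyset$, the $\prec$-smallest element of $W(u,y)$ can be found with $O(\log^4 n)$ reachability queries.

*Proof.* For each $Y$, form the integer whose bit $b$ is $1$ exactly when $u'\leadsto y$ in $H_{Y,b}$. Keep this integer if it is a vertex of $W=W(u,y)$, which takes one lookup and one query to test. Return the $\prec$-smallest vertex kept.

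Let $c^*$ be the true minimum. It suffices to show that $W\cap Y=\{c^*\}$ for some $Y$.

If $|W|\le K$, put $j=0$. Otherwise choose $j\le L$ with $K/4\le |W|/2^j<K/2$. By Chernoff bounds, $1\le|W\cap V_j|\le K$ except with probability $e^{-\Omega(K)}$. In that case $c^*\in V_j$, since $V_j$ is an initial segment.

Each $Y\subseteq V_j$ then satisfies $W\cap Y=\{c^*\}$ with probability at least
$$\frac1K\Big(1-\frac1K\Big)^{K-1}\ge\frac1{eK}.$$
All $K^2$ subsets fail with probability at most $e^{-K/e}$. A union bound over $u,y$ completes the proof. ∎

*Proof of Theorem 1.* Step 5 is needed at most $n$ times at each of $O(\log n)$ depths. Combine Lemma 13 with Lemma 12 for $s=1$. ∎

## 5 Extension to Fault Tolerant DFS Tree

*Proof of Theorem 4.* In $G$ and in each $H_{Y,b}$, split every vertex $v$ into an edge $v^-\to v^+$. Edges entering $v$ now enter $v^-$, and edges leaving $v$ now leave $v^+$. A vertex failure becomes an edge failure, and a query $x\leadsto y$ becomes $x^-\leadsto y^+$.

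Store the inverse $R$ of Section 2.2 for each of these graphs, together with a topological order of $G$. This takes $\tilde O(n^\omega)$ time and $\tilde O(n^2)$ space. The order remains valid after failures.

The $k$ faults delete $h\le 2k$ edges $(a_i,b_i)$ from each graph. As in [7], we account for them with the Woodbury identity. Let $P$ have columns $e_{a_i}$, let $Q$ have rows $e_{b_i}^{T}$, and let $\Lambda$ be the diagonal matrix of the deleted weights. The new inverse is
$$R-RP\,J,\qquad\text{where } J=(I+\Lambda QRP)^{-1}\Lambda QR .$$
The inner inverse exists because $\det(I-A)=1$ for every acyclic graph.

The $h\times O(n)$ matrix $J$ is computed in $O(nk^{\omega-1})$ time. After that, an entry of the new inverse takes $O(k)$ time. Mark the failed edges in the adjacency matrix and apply Theorem 1. The total time is $\tilde O(nk^{\omega-1}+nk)=\tilde O(nk^{\omega-1})$. ∎

## 6 Fully Dynamic DFS

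### 6.1 Maintaining the Components in Topological Order

We adapt the update rule of [12]. After inserting an edge $(u,v)$, use $2n$ reachability queries to compute
$$\Delta=\{w: v\leadsto w\},\qquad \Gamma=\{w\in\Delta: w\leadsto u\}.$$
If $\Gamma$ is nonempty, it is the component of $u$ and $v$. All other components are unchanged.

List $V\setminus\Delta$, then $\Gamma$, then $\Delta\setminus\Gamma$, keeping the old order within each part. No edge leaves $\Delta$, and no edge goes from $\Delta\setminus\Gamma$ to $\Gamma$. The new edge either enters $\Delta$ from outside or lies inside $\Gamma$. Hence the new list is a topological order.

A deletion matters only if both ends of the edge lie in one component $C$. We then recompute the components of $G[C]$ and their order [17] in $O(|C|^2)$ time, and substitute them for $C$.

### 6.2 Acyclic Graphs

*Proof of Theorem 2.* Maintain the reachability structure of Section 2.3 for $G$ and for every $H_{Y,b}$. Maintain the order as in Section 6.1. An update costs $n^{1+\rho+o(1)}$ time. By Theorem 1, a DFS tree costs $\tilde O(n\cdot n^\rho)$ time. Both bounds are $O(n^{1.529})$.

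The adversary is oblivious, so every version of $G$ is independent of our random choices. Lemmas 5 and 13 therefore hold for all versions by a union bound. ∎

The same proof works with any reachability structure for DAGs, which gives the $\tilde O(U+nQ)$ bound of Section 1.4.

### 6.3 Arbitrary Directed Graphs

Two things change. First, an adaptive adversary could learn a random order $\prec$ from the output, so we take $\prec$ to be the order of the indices. Second, a spine component has many vertices, and its exits must be distinguished from its internal edges. We handle the second point by subtraction.

**Data structure.** Let $b_0=\lceil n^{0.7645}\rceil$. Split $V$ into consecutive blocks $B_1,\dots,B_q$ of at most $b_0$ indices each, with $q=O(n^{0.2355})$. Let $D_j$ be the diagonal $0/1$ matrix that selects $B_1\cup\dots\cup B_j$. Using Lemma 6, we maintain:

- the matrix $R$, with $k=n^{0.24}$;
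- for each $j$, with $k=n^\rho$, the matrix
$$\begin{pmatrix}I-A&0\\-AD_j&I\end{pmatrix}^{-1}=\begin{pmatrix}R&0\\T_j&I\end{pmatrix},\qquad T_j=AD_jR .$$

An edge update changes at most two entries of each matrix being inverted. By (M1) and (M2), it takes time
$$n^{1.76+o(1)}+q\cdot O(n^{1.529})=O(n^{1.765}).$$
Section 6.1 adds $O(n^{1.24}+s^2)$.

Put $b=\max(b_0,s)$. The small value of $k$ used for $R$ lets us read many of its entries at once.

**Lemma 14.** Let $X_1,X_2,\dots\subseteq V$ be disjoint sets of size at most $b$, and let $Y_1,Y_2,\dots\subseteq V$ be disjoint. All submatrices $R[X_i,Y_i]$ can be computed in total time $nb^{1+o(1)}$.

*Proof.* Merge consecutive pairs $(X_i,Y_i)$ so that every merged row set, except possibly the last, has between $b$ and $2b$ vertices. This leaves $O(n/b)$ pairs. Cut their column sets into chunks of size at most $b$, which gives $O(n/b)$ chunks in all. Since $n^{0.24}\le b^{0.32}$, Lemma 6 and (M2) yield each chunk in $b^{2+o(1)}$ time. ∎

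**Finding gates.** We carry out step 5 for all pieces of one recursion depth together. For a spine component $C$, let $Y_C$ be the set of vertices assigned to $C$ in step 4. Let $u_1,\dots,u_{|C|}$ be the vertices of $C$ in finishing order.

1. *Read the rows of $C$.* Compute all submatrices $R[C,Y_C]$ by Lemma 14.

2. *Find the tail of the gate.* For $u\in C$ and $y\in Y_C$, the identity $R=I+AR$ gives
$$\sum_{c\notin C}A[u,c]R[c,y]=R[u,y]-\sum_{c\in C}A[u,c]R[c,y].$$
Summed over $u=u_1,\dots,u_h$, the right side is the inner product of $R[C,y]$ with a vector $w_h$ that does not depend on $y$. All vectors $w_h$ are computed as prefix sums in $O(|C|^2)$ time.

   By Lemma 5(b), this inner product is nonzero exactly when one of $u_1,\dots,u_h$ has an exit whose head reaches $y$. A binary search on $h$ finds the tail $u$ of $g(y)$ in $O(s\log n)$ time.

3. *Find the block of the head.* By Lemma 5(b), the quantity
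$$T_j[u,y]-\sum_{c\in C\cap(B_1\cup\dots\cup B_j)}A[u,c]R[c,y]$$
is nonzero exactly when some exit $(u,c)$ with $c\in B_1\cup\dots\cup B_j$ has $c\leadsto y$. A binary search finds the smallest such $j$ in $O((n^\rho+s)\log n)$ time.

4. *Find the head.* Group the vertices $y$ by their block $B_j$, and compute all columns $R[B_j,y]$ by Lemma 14. For each $y$, scan $B_j$ for the smallest $c\notin C$ with $(u,c)\in E$ and $R[c,y]\neq0$. Then $g(y)=(u,c)$.

*Proof of Theorem 3.* The four steps take $n^{1+o(1)}b$ time per depth, and there are $O(\log n)$ depths. The remaining work, bounded in Lemma 12, takes $\tilde O(n^{1.24}+ns)$ time. The total is $n^{1+o(1)}\max(b_0,s)=O(n^{1.765}+n^{1+o(1)}s)$.

For correctness against an adaptive adversary, consider an ideal execution in which every zero test is replaced by the true answer to its reachability question. This execution depends only on the adversary and on the samples drawn in Algorithm 1. In particular, it is independent of the weights.

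The ideal execution involves polynomially many graphs and tests. By Lemma 5, with high probability all its matrices are invertible and the weights answer all its tests correctly. In that event, the real execution coincides with the ideal one by induction over the tests.

Finally, the samples for each piece are drawn afresh. So Lemma 11 applies whatever the adversary has seen before. ∎

## 7 Conclusion

We reduced DFS in a DAG to a nearly linear number of reachability queries. This gives truly subquadratic fully dynamic DFS for DAGs, and the same decomposition extends to every directed graph whose components have at most $n^{1-\delta}$ vertices.

The case of a giant component remains open. Our subproblems are convex, so the vertices on the DFS stack never affect reachability inside them. Within a single component this fails: a long stack can destroy many paths, and deleting it changes the matrix $I-A$ by a term of high rank. A subquadratic algorithm for all directed graphs would have to overcome this obstacle.
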